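\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Lie{\mathrm{Lie}}
\def\Sym{\mathrm{Sym}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gr{\mathrm{Gr}}
\def\St{\mathrm{St}}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\HH{\mathbb H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\title[Identities of Hamiltonian vector fields]{On the finite basis of identities of Hamiltonian vector fields on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero the Lie algebra of Hamiltonian vector fields on the plane and the Poisson algebra $\Bbbk[p,q]$ have finite bases of identities. We also describe the corresponding free algebras in terms of invariant differential operators and find all codimensions of the Lie algebra.
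\end{abstract}

\maketitle

\section{Introduction}

Many nonassociative operations are built from a product and its derivations, and the first problem about such an operation is to find its identities. For $ab'$ on a commutative algebra, these are the identities of Novikov algebras \cite{DL}. Kolesnikov and Sartayev \cite{KS} solved the problem for the same operation on Perm-algebras. In both cases, the free algebra is spanned by differential monomials of a fixed weight.

Lie brackets admit no such description, and their identities are much harder to find. Finite-dimensional Lie algebras of characteristic zero are finitely based \cite{Il}, but the Specht problem for arbitrary Lie algebras is open \cite[Problem~8.9]{Dr}. The main infinite-dimensional examples of simple Lie algebras with an identity are the algebras of vector fields of Cartan type \cite{Ra}. The smallest one is $W_1$, with the bracket $ab'-a'b$. The conjecture from the 1980s that its identities follow from the standard identity of degree five has only recently been proved by Dotsenko, Petukhov, Wang, and Zhang \cite{DPWZ} and by Hao and Chen \cite{HC}. The codimensions of $W_1$ were found by Molev \cite{Mo}, and its Lie polynomials were identified with the invariant operators in \cite{DMS}. As far as we know, the existence of a finite basis has not been established for any other algebra of Cartan type.

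This paper deals with the next case, the Jacobian bracket
\begin{equation}\label{eq:bracket}
\{a,b\}=\partial_p(a)\partial_q(b)-\partial_q(a)\partial_p(b)
\end{equation}
on a commutative algebra with two commuting derivations. Its identities are those of the symplectic Poisson algebra $P=\Bbbk[p,q]$. The Lie algebra $\h=P/\Bbbk$ is the simple algebra of Hamiltonian (equivalently, divergence-free) polynomial vector fields on the plane. It satisfies the standard Lie identity of degree seven \cite{Dzh}, and $P$ satisfies the standard Poisson identity \cite{Fa,MPR}
\[
\St_4=\{x_1,x_2\}\{x_3,x_4\}+\{x_1,x_3\}\{x_4,x_2\}+\{x_1,x_4\}\{x_2,x_3\}=0.
\]

Our main result is that {\em the Lie algebra $\h$ and the Poisson algebra $P$ have finite bases of identities} (Theorem~\ref{thm:main}). It rests on analogues of the two fundamental theorems of invariant theory (Theorem~\ref{thm:fund}). Invariant differential operators on symplectic manifolds were studied in \cite{Ma,RS}, and not all of them are Poisson polynomials. We show that on the plane this defect disappears as soon as the operator has the weight of a product of two brackets. For products of three or more brackets, all relations follow from $\St_4$. We also characterize the Lie polynomials and obtain an exact formula for the codimensions of~$\h$ (Theorem~\ref{thm:free}). The proof does not produce a minimal basis of identities, and it does not cover higher dimensions.

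The comparison of Lie identities with relations among commutative products also underlies the proof for $W_1$ in \cite{DPWZ}. Here these relations are controlled by Koszul homology \cite{LV}, which we estimate by the geometric technique of Kempf, Lascoux, and Weyman \cite{We}.

The base field $\Bbbk$ has characteristic zero. We write $S_\lambda$ for the Schur functor and $\lambda'$ for the conjugate of a partition $\lambda$. Duals of graded spaces are graded duals.

The plan is as follows. In Section~\ref{sec:mod}, we introduce the modules of invariant operators and the homology that detects their generators and relations. Section~\ref{sec:gr} estimates this homology by means of Bott's theorem. The fundamental theorems are derived in Section~\ref{sec:fund}. In Section~\ref{sec:basis}, we pass from Poisson identities to Lie identities by integration by parts.

\section{Invariant operators and modules over the Lie operad}\label{sec:mod}

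By a {\em module} we mean a right module over the operad $\Lie$. This is a sequence of $S_m$-modules $M(m)$, $m\ge1$, whose elements are regarded as multilinear expressions admitting substitutions of Lie monomials for their arguments. For a graded space $X$, put $M(X)=\bigoplus_m M(m)\otimes_{S_m}X^{\otimes m}$, with the usual sign rule. Derivations of the free Lie algebra $\Lie(X)$ act on $M(X)$.

Denote by $\bar M(m)$ the quotient of $M(m)$ by the span of all elements obtained from $M(m-1)$ by substituting a bracket. Representatives of $\bar M$ generate $M$. If all $M(m)$ are finite-dimensional, then $M$ is finitely generated if and only if $\bar M(m)=0$ for large $m$.

Given a space $V$, let $X_V=\bigoplus_{k\ge1}\Lambda^kV$ with $\Lambda^kV$ in homological degree $k-1$. The coproduct of $\Lambda V$ defines the cobar differential $\partial$ on $\Lie(X_V)$; for instance, $\partial(v_1\wedge v_2)=\pm[v_1,v_2]$. Put
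\[
H_i(M)=H_i(M(X_V),\partial).
\]
A short exact sequence of modules gives a long exact sequence of these spaces. The component $H_i(M)_m$ of degree $m$ in $V$ is a subquotient of $M(m-i)\otimes X_V^{\otimes(m-i)}$, and $H_0(M)=\bar M(V)$. When working in degree $m$, we always take $\dim V$ finite and sufficiently large relative to~$m$.

Let $T$ be the plane with coordinates $p,q$. The group $\GL(T)$ acts on vector fields, hence on $\h=\bigoplus_{j\ge-1}\h_j$. Here $\h_j\cong S^{j+2}T^*\otimes\det T$ consists of the Hamiltonians of degree $j+2$. In particular, $\h_{-1}=T$ and $\h_0=\mathfrak{sl}(T)$. Put $\n=\bigoplus_{j\ge1}\h_j$.

Consider $R(X)=\Sym(X\otimes\h^*)$, the algebra of polynomials in the derivatives $\partial_p^a\partial_q^bx$, where $x\in X$ and $a+b\ge1$. We give $\h_j^*$ the {\em weight} $-j$, so a derivative of order $k$ has weight $2-k$. The space $R(m)$ consists of the $m$-linear differential operators on $P$ with constant coefficients that vanish if some argument is constant. Evaluation at the origin identifies it with $(\h^*)^{\otimes m}$. The bracket \eqref{eq:bracket} makes $R$ a module, and substitutions commute with $\n$ and $\GL(T)$.

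\begin{definition}
An operator $\varphi\in R(m)$ is {\em invariant} if
\begin{equation}\label{eq:inv}
\{g,\varphi(f_1,\dots,f_m)\}=\sum_j\varphi(f_1,\dots,\{g,f_j\},\dots,f_m)
\end{equation}
for all $g,f_j\in P$. Invariant operators with values in vector fields are defined in the same way, with the Lie derivative on the left.
\end{definition}

By translation, it is enough to check \eqref{eq:inv} at the origin. There it holds automatically for linear $g$, so it means that $\varphi$ is annihilated by $\h_0\oplus\n$. For integers $u\ge v\ge1$, let $E_{u,v}=S^{u-v}T\otimes(\det T)^v$, with the trivial action of $\n$. The Chevalley--Eilenberg complex
\[
C_{u,v}^j=(R\otimes\Lambda^j\n^*\otimes E_{u,v})^{\GL(T)},\qquad j\ge0,
\]
is a complex of modules. It involves only the part of $R\otimes\Lambda\n^*$ of weight $u+v$, so it is finite-dimensional in each arity. Put $\Gamma_{u,v}=H^0(C_{u,v})$ and $\Gamma_d=\Gamma_{d,d}$. Thus $\Gamma_d$ consists of the invariant operators of weight $2d$ with values in $P$, and $\Gamma_{2,1}$ consists of those of weight $3$ with values in vector fields.

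Let $L'$ be the submodule $\bigoplus_{m\ge2}\Lie(m)$ of $\Lie$. The free Poisson algebra is $\Sym(X)\otimes\Sym(L'(X))$. Evaluation on $P$ gives homomorphisms of modules
\[
\tau_d:S^dL'\to\Gamma_d,\qquad J_d=\Ker\tau_d,\qquad d\ge1.
\]
The values of functions at a point are independent of their derivatives, and different weights are independent of each other. Hence the ideal of identities of the Poisson algebra $P$ is
\begin{equation}\label{eq:ideal}
\Sym(X)\otimes\bigoplus_{d\ge1}J_d(X).
\end{equation}

\begin{remark}\label{rem:const}
A multilinear differential operator on $P$ with polynomial coefficients that takes only constant values is zero, since jets at two distinct points can be prescribed independently. In particular, $J_1$ is the module of Lie identities of both $P$ and~$\h$.
\end{remark}

Denote by $\HH_i(C)$ the homology of the total complex of $C(X_V)$, where $C=C_{u,v}$ and the homological degrees in $C^j(X_V)$ are lowered by~$j$.

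\begin{lemma}\label{lem:hyper}
If $\HH_i(C_{u,v})=0$ for all $i<0$, then $H^j(C_{u,v})=0$ for $j>0$, and $H_i(\Gamma_{u,v})=\HH_i(C_{u,v})$ for all~$i$.
\end{lemma}

\begin{proof}
Suppose $H^j(C)(m)\ne0$ for some $j>0$, with $m$ minimal. Consider the degree $m$ part of the spectral sequence $H_i(H^k(C))\Rightarrow\HH_{i-k}(C)$. By minimality, its terms with $i>0$ and $k>0$ vanish. Therefore the nonzero term $H_0(H^j(C))_m$ survives, and $\HH_{-j}(C)\ne0$. This proves the first claim, which implies the second.
\end{proof}

\section{Estimating the homology on a Grassmannian}\label{sec:gr}

Let $\Gr$ be the Grassmannian of two-dimensional quotients of $V$, with the tautological sequence $0\to K\to V\to Q\to0$. A representation $E$ of $\GL(T)$ defines a bundle $E(Q)$ on $\Gr$.

We use Bott's theorem \cite[Chapter~4]{We} in the following form. Let $\alpha_1\ge\alpha_2$ be integers, let $\lambda$ be a partition, and let $\dim V$ be large relative to $\alpha$ and $\lambda$. Then $H^\ell(\Gr,S_\alpha Q\otimes S_\lambda K)=0$ unless $\ell=\ell_1+\ell_2$ for some $\ell_1\ge\ell_2\ge0$ such that
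\begin{equation}\label{eq:bott}
\nu=(\lambda_1-2,\dots,\lambda_{\ell_2}-2,\ c_2,\ \lambda_{\ell_2+1}-1,\dots,\lambda_{\ell_1}-1,\ c_1,\ \lambda_{\ell_1+1},\dots)
\end{equation}
is a partition, where $c_1=\alpha_2+\ell_1$ and $c_2=\alpha_1+\ell_2$. In that case the cohomology is $S_\nu V$. In particular, $S_\alpha Q$ has no higher cohomology.

\begin{proposition}\label{prop:gr}
There are homogeneous bundles $W_k$, $k\ge1$, on $\Gr$ with exact sequences
\begin{equation}\label{eq:W}
0\to\Lambda^{k+1}K\otimes Q^*\to W_k\to\Lambda^kK\to0
\end{equation}
and the following property. For $n=m-u-v$,
\[
\HH_i(C_{u,v})_m\cong H^{n-i}(\Gr,F_n\otimes E_{u,v}(Q)),
\]
where $F_n$ is a filtered homogeneous bundle whose associated graded bundle is the degree $n$ part of the free graded-commutative algebra on the $W_k$, $\deg W_k=k$.
\end{proposition}

\begin{proof}
The total complex is $(A\otimes E_{u,v})^{\GL(T)}$, where $A$ is the Chevalley--Eilenberg algebra of the graded Lie algebra $\n\oplus(\Lambda^{>0}V^*\otimes\h)$. Thus $A$ is freely generated by the spaces $\Lambda^kV\otimes\h_j^*$ in homological degree $k-1$, where $k\ge1$, $j\ge-1$, or $k=0$, $j\ge1$. Call $k+j$ the {\em level} of such a generator. The level of a monomial is its degree in $V$ minus its weight, so we need the subcomplex $A_n$ of level~$n$.

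The generators of level zero generate $B=\Sym(V\otimes T^*)$, the algebra of functions on $\mathrm{Hom}(V,T)$, and the differential vanishes on $B$. All other generators have positive level. Hence $A_n$ is a finite complex of free $B$-modules of finite rank. The surjective maps $V\to T$ form a principal $\GL(T)$-bundle over $\Gr$, and their complement has codimension at least two. Therefore $A_n\otimes E_{u,v}$ descends to a complex of bundles on $\Gr$ with global sections $(A_n\otimes E_{u,v})^{\GL(T)}$. Its terms are sums of bundles $S_\alpha Q$, with $\alpha$ bounded independently of $\dim V$. They have no higher cohomology, so the global sections compute the hypercohomology.

Filter $A_n$ by the number of generators of positive level. The associated graded complex is the level $n$ part of $\Sym_B(\bigoplus_{k\ge1}G_k)$, where $G_k$ is the complex
\[
B\otimes\Lambda^{k+1}V\otimes\h_{-1}^*\to B\otimes\Lambda^kV\otimes\h_0^*\to\dots\to B\otimes\h_k^*.
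\]
At a point $a\in V^*\otimes\h_{-1}$, its differential is dual to $[a,\cdot]$. If $a$ is surjective, write $V=K\oplus T$. Then $[a,\cdot]$ is the de Rham differential of the plane tensored with $\Lambda K^*$. By the Poincar\'e lemma, it is exact at Hamiltonians of degree at least two. So on $\Gr$ the only homology of $G_k$ is the bundle
\[
W_k=\Ker\bigl(\Lambda^{k+1}V\otimes Q^*\to\Lambda^kV\otimes(Q\otimes Q^*)/\langle\mathrm{id}\rangle\bigr)
\]
in homological degree $k$.

Choose a basis $v_1,v_2$ of a complement to $K$, and let $\iota_1,\iota_2$ be the dual contractions. The fiber of $W_k$ consists of the pairs $(w_1,w_2)$ such that $\iota_rw_s=\delta_{rs}\beta$ for some $\beta$. Necessarily $\beta\in\Lambda^kK$, and the solutions for a given $\beta$ are $w_s\in v_s\wedge\beta+\Lambda^{k+1}K$. This gives \eqref{eq:W}.

In characteristic zero, symmetric powers commute with homology of locally split complexes. Hence the complex of bundles defined by $A_n$ has a single homology bundle $F_n$, located in degree $n$ and filtered as stated. The proposition follows.
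\end{proof}

\begin{lemma}\label{lem:num}
Suppose $S_\nu V$ occurs in $\HH_i(C_{u,v})_m$. Then there exist nonnegative integers $\mu_1,\mu_2,e$, $\ell_1\ge\ell_2$, $c_1\le c_2$, integers $d_1,d_2\in[v,u]$ with $d_1+d_2=u+v$, and a partition $\kappa$ of $2N+e$, where $N=\mu_1+\mu_2$, such that
\begin{gather*}
m=N+e+u+v,\qquad \ell_j=\mu_j+c_j-d_j,\qquad \kappa_{c_1+1}=\ell_1,\qquad \kappa_{c_2+2}=\ell_2,\\
\ell_1+\ell_2=N+e-i,\qquad c_1+c_2=u+v+e-i.
\end{gather*}
The partition $\nu$ is given by \eqref{eq:bott} with $\lambda=\kappa'$. For a space $Z$ of large dimension, $S_\kappa Z$ occurs in
\begin{equation}\label{eq:factors}
\Lambda^{\mu_1}(S^{\ge2}Z)\otimes\Lambda^{\mu_2}(S^{\ge2}Z)\otimes\Sym(S^{\ge1}Z).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:gr}, $S_\nu V=H^{n-i}(\Gr,S_\alpha Q\otimes S_\lambda K)$ for a composition factor of $F_n\otimes E_{u,v}(Q)$. This factor comes from a product of $N$ subbundles and some number of quotient bundles from \eqref{eq:W}. Hence $|\lambda|=n+N$, and $e=n-N\ge0$. The weight $\alpha$ is the sum of a weight $(d_2,d_1)$ of $E_{u,v}$ and a weight $(-\mu_2,-\mu_1)$ of $(T^*)^{\otimes N}$, chosen so that $S_\lambda K$ occurs in the corresponding weight space.

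Replacing $K$ with an odd space $Z$ conjugates all partitions. It turns $\Lambda^{k+1}K$ in degree $k$ into the odd space $S^{k+1}Z$, and $\Lambda^kK$ in degree $k$ into the even space $S^kZ$. This gives \eqref{eq:factors}. The equalities follow from \eqref{eq:bott}.
\end{proof}

A basis element of \eqref{eq:factors} is a product of monomials in a basis of $Z$, which we call its {\em factors}. There are $\mu_j$ distinct factors of {\em color} $j$, for $j=1,2$, and some uncolored factors. A factor of degree $k$ contributes $k-2$ to $e$ if it is colored, and $k$ otherwise. So there are at most $N+e$ factors, and $\kappa$ has at most $N+e$ rows by Pieri's rule.

We also need Littlewood's formula \cite[Section~2.3]{We}: the constituents of $\Lambda^j(S^2Z)$ have Frobenius coordinates $(a_1+1,\dots,a_r+1\mid a_1,\dots,a_r)$. In particular, for $j\ge2$ their first row has length at least three.

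\begin{proposition}\label{prop:van}
Let $d\ge2$.
\begin{enumerate}
\item $\HH_i(C_{d,d})=\HH_i(C_{2,1})=0$ for $i<0$.
\item If $d\ge3$ and $i\in\{0,1\}$, then $H_i(\Gamma_d)$ is concentrated in degree $2d+i$.
\item If $S_\nu V$ occurs in $H_0(\Gamma_2)$, then $\nu$ is a rectangle with two columns.
\item If $S_\nu V$ occurs in $H_1(\Gamma_2)$, then $|\nu|-\nu_1\le37$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hyper}, it suffices to prove all statements for $\HH_i$. Take the data of Lemma~\ref{lem:num}, where either $u=v=d$ and $i\le1$, or $(u,v)=(2,1)$ and $i<0$. In all these cases $c_1+c_2\ge3$, so $c_2\ge2$.

\smallskip
{\em Case 1: $c_1\ge1$.}
The first $c_1+1$ rows of $\kappa$ have length at least $\ell_1$, and the next $c_2-c_1+1$ rows have length at least $\ell_2$. Let $s$ be the number of boxes outside these two rectangles. Since $|\kappa|=2(\ell_1+\ell_2)+2i-e$, we obtain
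\begin{equation}\label{eq:key}
(c_1-1)(\ell_1-\ell_2)+(c_2-2)\ell_2+e+s=2i.
\end{equation}
All summands on the left are nonnegative. Hence $i\in\{0,1\}$ and $u=v=d$.

Let $d=2$, $i=0$. Then $e=s=0$ and $c_1+c_2=4$. The value $c_2=3$ would give $\ell_2=\mu_2+1>0$, contrary to \eqref{eq:key}. So $c_1=c_2=2$, $\kappa=(\ell_1^4)$, and $\nu=(2^{\ell_1+2})$.

Let $d=2$, $i=1$. Since $\ell_2\ge c_2-2$, we have $c_2\le3$ and $e+s\le2$. Consider a basis element of weight $\kappa$. At most $s$ of its factors involve variables other than the first five, and at most $e$ colored factors are not quadratic. There are $15$ quadratic monomials in five variables. Hence $N\le32$ and $|\nu|=m\le38$, which gives the bound in~(4).

Let $d\ge3$ and $c_1\ge2$. Then $c_2\ge3$, and \eqref{eq:key} gives $\ell_1+e+s\le2i$. If $\ell_1=0$, then $m=2d+i$, as required. Otherwise $i=1$. If $\ell_1=1$, then $\kappa$ has at most $N+e=\ell_2+2$ rows, which contradicts $\kappa_3\ge1$ and $\kappa_5\ge\ell_2$. If $\ell_1=2$, then $e=s=0$, $\kappa_1=2$, and $N\ge3$. Some $\mu_j$ is then at least two, and Littlewood's formula forces $\kappa_1\ge3$, a contradiction.

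Let $d\ge3$ and $c_1=1$. Then $c_2\ge2d-2\ge d+1$, so $\ell_2\ge1$. Now \eqref{eq:key} forces $c_2=4$, $\ell_2=1$, and $e=s=\mu_2=0$. Thus $\kappa=(\ell_1,\ell_1,1^4)$ occurs in $\Lambda^{\mu_1}(S^2Z)$, which contradicts Littlewood's formula.

\smallskip
{\em Case 2: $c_1=0$.}
Here
\[
\kappa_1=\mu_1-d_1,\qquad \ell_2=\mu_2+e+d_1-i\ge1,\qquad h:=c_2+1=u+v+e-i+1.
\]
Write $Z=\Bbbk t\oplus Z'$, and split \eqref{eq:factors} into $\GL(Z')$-modules according to the degrees of the factors in $t$ and in $Z'$. By the branching rule, $\bar\kappa=(\kappa_2,\kappa_3,\dots)$ occurs in a summand of degree $\kappa_1$ in $t$. Write this summand as $\Lambda^a(tZ')\otimes M$. Here $\Lambda^a(tZ')$ accounts for the factors of color~1 lying in $tZ'$, and $M$ accounts for all other factors.

Let $\sigma$ be the degree of $M$ in $t$. Then $\mu_1=a+\sigma+d_1$. So $M$ involves $\sigma+d_1$ factors of color~1, and its degree in $Z'$ is $\sigma+2d_1+2\mu_2+e$. The quadratic factors of color~1 contribute at most $2$ to $\sigma$, and those of color~2 contribute at most $\mu_2+1$. Any other factor contributes to $\sigma$ at most three times as much as to $e$. Hence
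\[
\sigma\le\mu_2+3e+3.
\]
The partition $\bar\kappa$ has $h$ rows of length at least $\ell_2$. By Pieri's rule, $M$ has a constituent $\rho$ with $h$ rows of length at least $\ell_2-1$. Therefore
\begin{equation}\label{eq:pieri}
h(\ell_2-1)\le|\rho|=\sigma+2d_1+2\mu_2+e\le3\mu_2+4e+2d_1+3.
\end{equation}

Suppose first that $u=v=2$ and $i=1$. Then \eqref{eq:pieri} gives $(e+1)\mu_2+e^2\le7$, so $\mu_2\le7$ and $e\le2$. Since $\bar\kappa$ has at least $a$ rows, \eqref{eq:bott} gives $\nu_1=\lambda_1-2\ge a-1$. Thus
\[
|\nu|-\nu_1\le\sigma+\mu_2+e+7\le32.
\]

It remains to exclude all other values of $u,v,i$. For them $d_1-i\ge2$, so $z:=\ell_2-2\ge\mu_2+e$. Put $i'=i+d_1-d_2$. Either $i'\le0$ and $h\ge5+e$, or $i'=1$ and $h\ge6+e$. Inequality \eqref{eq:pieri} becomes
\[
hz\le3(\mu_2+e)+2+i'\le3z+2+i'.
\]
If $z\ge1$, this forces $z=1$, $e=0$, and equality throughout. Then $\mu_2=1$ and $\sigma=4$, so the factor of color~2 is $t^2$. Hence $M\cong\Lambda^j(S^2Z')$ for some $j$, and $\rho=(2^h)$. This contradicts Littlewood's formula. If $z=0$, then $\mu_2=e=0$ and $M\cong\Lambda^j(S^2Z')$ with $j\le d_1+1<h$. So $\rho$ cannot have $h$ nonzero rows, again a contradiction.
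\end{proof}

\section{Invariant operators as Poisson polynomials}\label{sec:fund}

Proposition~\ref{prop:van} leaves room for additional generators of $\Gamma_2$ whose diagrams have two columns. They can be tested on two odd variables.

\begin{lemma}\label{lem:odd}
The space $H_0(\Gamma_2)$ is concentrated in degree four.
\end{lemma}

\begin{proof}
Let $\Theta$ be an odd space with a basis $\theta_1,\theta_2$. By Proposition~\ref{prop:van}(3), it suffices to show that every $\SL(\Theta)$-invariant of degree greater than four in $\Gamma_2(\Theta)$ vanishes in $\bar\Gamma_2(\Theta)$.

All generators of $R(\Theta)$ are odd, and only the four first derivatives have positive weight. Let $\Delta$ be their product. Every element of weight $4$ is $\Delta$ times a polynomial in the six second derivatives. It is annihilated by $\n$, because $\n$ raises the weight. We may therefore compute in $\Gamma_2(\Theta)$ with all derivatives of order at least three set to zero. That is, we regard $\theta_j$ as a generic odd element of $T\rtimes\mathfrak{sl}(T)$:
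\[
\theta_j=\begin{pmatrix}b_j&a_j\\0&0\end{pmatrix},\qquad
b_j=\begin{pmatrix}h_j&e_j\\f_j&-h_j\end{pmatrix}.
\]
Here $a_j$ is a column, and $\Delta$ is the product of the entries of $a_1$ and $a_2$. Put
\[
\omega=\tr(b_1b_2)=-\tr(b_2b_1)=2h_1h_2+e_1f_2+f_1e_2.
\]
By the skew Cauchy formula, the $\SL(\Theta)$-invariant polynomials in the second derivatives form $\bigoplus_{r=0}^3S_{(2^r)}\h_0^*$. Each summand has a one-dimensional space of $\SL(T)$-invariants, spanned by $\omega^r\ne0$. So we only have to consider the elements $\Delta\omega^r$.

Let $D$ be the even derivation of $\Lie(\Theta)$ given by $D\theta_1=\frac12[[\theta_1,\theta_1],\theta_2]$, $D\theta_2=0$. Then
\[
Da_1=b_1^2a_2-b_2b_1a_1,\qquad Db_1=b_1^2b_2-b_2b_1^2.
\]
Hence $D\Delta=-\tr(b_2b_1)\Delta=\omega\Delta$, and
\[
D\omega=2\tr(b_1^2b_2^2)=2(2e_1f_1e_2f_2+4h_1e_1f_2h_2+4f_1h_1h_2e_2)=2\omega^2.
\]
It follows that $D(\Delta\omega^r)=(2r+1)\Delta\omega^{r+1}$. The image of $D$ vanishes in $\bar\Gamma_2(\Theta)$, which proves the lemma.
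\end{proof}

\begin{theorem}\label{thm:fund}
For $d\ge2$, every invariant operator of weight $2d$ is a Poisson polynomial, i.e., $\tau_d$ is surjective. For $d\ge3$, all identities in $J_d$ follow from $\St_4$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:van} and Lemma~\ref{lem:odd}, $\Gamma_d$ is generated by $\Gamma_d(2d)$. An element of this space involves only first derivatives. By the first fundamental theorem for $\SL_2$, it is a linear combination of products of brackets $\{x_j,x_k\}$. So $\tau_d$ is surjective, and we have an exact sequence
\begin{equation}\label{eq:les}
H_1(S^dL')\to H_1(\Gamma_d)\to H_0(J_d)\to H_0(S^dL').
\end{equation}
Its last term is concentrated in degree $2d$.

Let $d\ge3$. We claim that the first map in \eqref{eq:les} is surjective. By Proposition~\ref{prop:van}(2) and the proof of Proposition~\ref{prop:gr} for $n=1$,
\[
H_1(\Gamma_d)=H^0(\Gr,W_1\otimes(\det Q)^d).
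\]
For $v_1,v_2,v_3\in V$, the cycle $\sum_{\mathrm{cyc}}[v_1,v_2\wedge v_3]=\pm\partial(v_1\wedge v_2\wedge v_3)$ lies in $L'(X_V)$. Up to sign, its image under $\tau_1$ is the section $\sum_{\mathrm{cyc}}(v_2\wedge v_3)\otimes v_1$ of
\[
W_1\otimes\det Q\subseteq\Lambda^2V\otimes Q^*\otimes\det Q=\Lambda^2V\otimes Q.
\]
The resulting bundle map $\Lambda^3V\to W_1\otimes\det Q$ has kernel $\Lambda^3K$. Comparing ranks with \eqref{eq:W}, we see that it is surjective. By Bott's theorem, $H^1(\Gr,\Lambda^3K\otimes(\det Q)^{d-1})=0$. Hence $\Lambda^3V\otimes H^0(\Gr,(\det Q)^{d-1})$ maps onto $H_1(\Gamma_d)$. The second tensor factor is spanned by the images of products of $d-1$ cycles $[v,v']$, and the claim follows.

Thus $J_d$ is generated by $J_d(2d)$. By the second fundamental theorem for $\SL_2$, this space is spanned by multiples of the Pl\"ucker relations $\St_4$.
\end{proof}

The restriction $d\ge2$ is necessary. The determinant formed by the first and second derivatives of five functions lies in $\Gamma_1$ and is not a Lie polynomial \cite{Dzh}.

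\section{A finite basis of identities}\label{sec:basis}

This section is devoted to the following statement.

\begin{theorem}\label{thm:main}
Over a field of characteristic zero, the Lie algebra of polynomial Hamiltonian vector fields on the plane and the Poisson algebra $\Bbbk[p,q]$ have finite bases of identities.
\end{theorem}

In view of \eqref{eq:ideal}, Remark~\ref{rem:const}, and Theorem~\ref{thm:fund}, we have to show that the modules $J_2$ and $J_1$ are finitely generated.

\begin{lemma}\label{lem:J2}
The module $J_2$ is finitely generated.
\end{lemma}

\begin{proof}
Suppose $S_\nu V$ occurs in $H_0(J_2)$. By \eqref{eq:les} and Proposition~\ref{prop:van}(4), $r=|\nu|-\nu_1\le37$. It remains to bound $\nu_1$ for each fixed $r$. Let $X$ have a basis $x,y_1,\dots,y_r$. Then $\bar J_2(X)$ contains a nonzero element of degree $\nu_1$ in $x$ that is multilinear in the $y_j$.

Let $Y\subseteq S^2\Lie(X)$ be the span of those products of two Lie monomials in the elements $(\ad x)^ky_j$ that are multilinear in the $y_j$. The substitutions $\xi_j:y_j\mapsto[x,y_j]$ commute and make $Y$ a finitely generated graded module over $\Bbbk[\xi_1,\dots,\xi_r]$. By the Leibniz rule, $Y$ contains all elements of $S^2L'(X)$ that are multilinear in the $y_j$. By Hilbert's basis theorem, its submodule $Y\cap J_2(X)$ is finitely generated. Each $\xi_j$ induces zero on $\bar J_2(X)$, so $\nu_1$ is bounded by the degrees of the generators.
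\end{proof}

We pass from $J_2$ to $J_1$ by integration by parts, the operation behind the cyclic symmetry of invariant operators (cf.\ \cite{RS}). Let $L=\Lie(X)$ and let $y$ be a new variable. The Lie polynomials linear in $y$ form a free $U(L)$-module on $y$. So a Poisson polynomial $g\in S^2L'$ that is linear in $y$ is a sum of terms $w\cdot Dy$, with $w\in L$ and $D\in U(L)$. We may define
\[
\delta_y(w\cdot Dy)=D^*w\in L,
\]
where $*$ is the antipode of $U(L)$. This map commutes with substitutions of elements of $L$ for the variables from $X$, and
\begin{equation}\label{eq:delta}
\delta_y(g|_{y\mapsto Dy})=D^*\delta_y(g),\qquad D\in U(L).
\end{equation}
Regard $\tau_2(g)$ as a differential operator $\mathcal D$ applied to $y$. The formal adjoint of a Hamiltonian vector field is its negative. Therefore
\begin{equation}\label{eq:adj}
\tau_1(\delta_yg)=\mathcal D^*(1).
\end{equation}
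In particular, $\delta_y(J_2)\subseteq J_1$. If $\mathcal D$ is a vector field, then $\mathcal D^*(1)=-\Div\mathcal D$.

\begin{lemma}\label{lem:poinc}
Let $m\ge2$. If $\zeta\in\Gamma_{2,1}(m)$ and $\Div\zeta=0$, then $\zeta=\{\varphi,\cdot\}$ for a unique $\varphi\in\Gamma_2(m)$.
\end{lemma}

\begin{proof}
Identify $m$-linear operators with their symbols, which are polynomials in $\xi_1,\eta_1,\dots,\xi_m,\eta_m$. The total derivatives $\partial_p$, $\partial_q$ act as multiplication by the coprime forms $\sum\xi_j$, $\sum\eta_j$. Hence $\zeta=\{\varphi,\cdot\}$ for a unique operator $\varphi$, and $\varphi$ has weight~$4$. These forms remain nonzero under $\xi_j=\eta_j=0$, so $\varphi\in R(m)$. Since $\zeta$ is invariant, the difference of the two sides of \eqref{eq:inv} takes only constant values. It vanishes by Remark~\ref{rem:const}.
\end{proof}

\begin{lemma}\label{lem:onto}
Every $f\in J_1(m)$ equals $\delta_yg$ for some $g\in J_2(m+1)$.
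\end{lemma}

\begin{proof}
We may assume $m\ge3$ and write $f=\sum_j[x_j,w_j]$ with $w_j\in L'$. Put
\[
g_0=-\sum_jw_j\cdot[x_j,y].
\]
Then $\delta_yg_0=f$, and $\tau_2(g_0)=\zeta(y)$ for some $\zeta\in\Gamma_{2,1}(m)$. By \eqref{eq:adj}, $\Div\zeta=-\tau_1(f)=0$. Lemma~\ref{lem:poinc} and Theorem~\ref{thm:fund} give $\zeta=\{\varphi,\cdot\}$, where $\varphi=\tau_2(\sum_ka_k\cdot b_k)$ and $a_k,b_k\in L'$. Hence
\[
g=g_0-\sum_k\bigl(a_k\cdot[b_k,y]+b_k\cdot[a_k,y]\bigr)\in J_2,
\]
and $\delta_yg=f+\sum_k([b_k,a_k]+[a_k,b_k])=f$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:J2}, the module $J_2$ has multilinear generators $g_1,\dots,g_k$. Consider the finitely many Lie identities $\delta_zg_l$, where $z$ runs through the variables of $g_l$.

Every $g\in J_2(m+1)$ is a linear combination of elements $g_l(w_1,\dots,w_r)$, where the $w_j$ are Lie monomials in disjoint sets of variables. Exactly one of these monomials contains $y$. It has the form $Dy$ and replaces some variable $z$ of $g_l$. By \eqref{eq:delta}, $\delta_y(g_l(w_1,\dots,w_r))$ is obtained from $\delta_zg_l$ by substituting the other $w_j$ and applying $D^*$. So it is a consequence of $\delta_zg_l$. By Lemma~\ref{lem:onto}, the identities $\delta_zg_l$ form a basis of identities of $\h$. Together with $g_1,\dots,g_k$ and $\St_4$, they form a basis of identities of the Poisson algebra $P$. \qed

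The same tools describe the free algebra of the variety generated by~$\h$.

\begin{theorem}\label{thm:free}
For $m\ge3$, an $m$-linear operator on $P$ is a Lie polynomial if and only if it is the divergence of an element of $\Gamma_{2,1}(m)$. The codimension $\dim\Lie(m)/J_1(m)$ of $\h$ is the coefficient of $s^{m-2}t^{m-1}$ in
\[
(1-t)\Bigl(1-\frac st\Bigr)\left(\frac{s+t-st}{(1-s)(1-t)}\right)^{m}
\prod_{\substack{a,b\ge0\\a+b\ge3}}(1-s^{a-1}t^{b-1}),
\]
expanded by increasing total degree.
\end{theorem}

\begin{proof}
The construction of $g_0$ in Lemma~\ref{lem:onto} presents every multilinear Lie polynomial of degree $m\ge3$ as such a divergence. Conversely, let $\zeta\in\Gamma_{2,1}(m)$. Then $\zeta(y)\in\Gamma_2(m+1)$, so $\zeta(y)=\tau_2(g)$ by Theorem~\ref{thm:fund}, and $\Div\zeta=-\tau_1(\delta_yg)$. By Lemma~\ref{lem:poinc}, we obtain an exact sequence
\[
0\to\Gamma_2(m)\to\Gamma_{2,1}(m)\to\Lie(m)/J_1(m)\to0.
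\]
By Lemma~\ref{lem:hyper} and Proposition~\ref{prop:van}(1), the dimensions of the first two terms are the Euler characteristics of $C_{2,2}(m)$ and $C_{2,1}(m)$. The character of $\h^*$ at $\mathrm{diag}(s,t)\in\GL(T)$ is $\sum_{a+b\ge1}s^{a-1}t^{b-1}$. The multiplicity of $E_{u,v}^*$ in a character $\chi$ is the coefficient of $s^{-u}t^{-v}$ in $(1-s/t)\chi$. Applying this to $\sum_j(-1)^j(\h^*)^{\otimes m}\otimes\Lambda^j\n^*$ gives the formula.
\end{proof}

\begin{remark}
For $m=3,\dots,7$ the formula gives $2,6,24,120,700$. Thus $\h$ has no identities of degree less than seven, and its multilinear identities of degree seven span a space of dimension $20$. We do not know whether they already form a basis of identities.
\end{remark}

\begin{corollary}
The variety generated by all Lie algebras that embed via \eqref{eq:bracket} into commutative algebras with two commuting derivations is finitely based.
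\end{corollary}

Indeed, the elements of $J_1$ vanish as differential polynomials, so this variety is generated by $P$.

\begin{corollary}
A Poisson algebra without nonzero nilpotent elements satisfies all identities of $\Bbbk[p,q]$ if and only if it satisfies $\St_4=0$.
\end{corollary}

Indeed, by \eqref{eq:ideal} and Theorem~\ref{thm:fund}, the cube of every identity of $P$ follows from $\St_4$.

\end{document}
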